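\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pomegaf}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{quest}{Question}[section]

\title{Somewhere Trivial Autohomeomorphisms\\ by First Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shelah and Stepr\={a}ns that
$\pomegaf$ can have a non-trivial automorphism even though each of its
automorphisms is somewhere trivial. The model is the original one, so Martin's
Axiom is retained. Oracles, Baire category and Borel liftings are replaced by a
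pigeonhole argument applied to an automorphism together with its inverse.
\end{abstract}

\section{Introduction}

By Stone duality, the autohomeomorphisms of $\beta\mathbb N\setminus\mathbb N$
correspond to the automorphisms of $\pomegaf$. The obvious ones, which come from
bijections between cofinite sets, are called \emph{trivial}, and Shelah
\cite{Sh} proved it consistent that there are no others. His proof first finds
an infinite set on which a given automorphism is trivial, and then passes from
local to global triviality. Shelah and Stepr\={a}ns \cite[Theorem 2.2]{SS94}
showed that the second step is not automatic. In Veli\v{c}kovi\'c's extension
\cite{V93} of a model of PFA, which satisfies Martin's Axiom and has a
non-trivial automorphism, every automorphism is trivial on some infinite set.
The object of this paper is to give a simpler proof of their theorem.

The proof in \cite{SS94} constructs $\aleph_1$ oracles and $\aleph_1$ chains of
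conditions simultaneously, diagonalises across them, and then builds a second
oracle-c.c.\ forcing. It rests on the theorem of \cite{V93} that an automorphism
described by countably many Borel functions is trivial. A shorter route to
somewhere triviality, through countable support iterations of Silver and Sacks
reals, is given in \cite[Section 3]{SS02}. It uses reflection, a definability
analysis of names in the iteration, uniformisation of analytic sets, and the
theorem of \cite{V86} on Baire measurable liftings. A non-trivial automorphism
must then be obtained separately, from \cite{SS15} or \cite{BD}. Brian and Dow
\cite{BD} have shown that the Mathias model also serves. These iterated models
need no large cardinals, but Martin's Axiom fails in them.

The proof below needs no transfinite iteration and no theorem on definable
liftings. Its idea is as follows. Below a suitable infinite set, the pairs
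$(a,b)$ with $\Phi([a])=[b]$ fall into countably many classes, on each of which
$b$ depends uniformly continuously on $a$. The same can be arranged for
$\Phi^{-1}$. For two pairs in one class, the first difference between the $a$'s
is then close to the first difference between the $b$'s. This closeness relation
has finite sections, and thinning it out produces a function which induces
$\Phi$ on an infinite set.

This two-sided argument appears to be new. The other ingredients are adapted
from earlier work. The partial order, Theorem~\ref{model}, the graph of
Definition~\ref{graph} and the approximation argument of Lemma~\ref{modulus}
come from Veli\v{c}kovi\'c \cite{V93}. Applying PFA to conditions ordered by true
inclusion, and then taking a bound as in Lemma~\ref{bound}, is the scheme of
\cite{V93,SS94}; see \cite{St,DS} for its later development. Lemma~\ref{fusion}
is a Silver-type fusion, much like \cite[Lemma 2.4]{SS94}, and
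Lemma~\ref{relation} extends to relations a familiar remark about one-to-one
functions \cite[Proposition 2.1]{D}. All of these are proved here.

The class of $A\subseteq\omega$ in $\pomegaf$ is denoted by $[A]$ and its
characteristic function by $\chi_A$. The symbols $\subseteq^*$ and $\equiv^*$
denote inclusion and equality modulo a finite set. Functions are sets of ordered
pairs, and $n=\{0,\dots,n-1\}$.

\begin{defin}
An automorphism $\Phi$ of $\pomegaf$ is \emph{trivial on $A$} if there is a
one-to-one function $g$ into $\omega$, with $\dom g\equiv^*A$, such that
$\Phi([a])=[g(a)]$ for all $a\subseteq A$. It is \emph{somewhere trivial} if it
is trivial on an infinite set, and \emph{trivial} if it is trivial on $\omega$.
\end{defin}

PFA asserts that in a proper partial order any $\aleph_1$ dense sets are met by
a filter containing a prescribed condition. It implies MA$_{\aleph_1}$ and
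$2^{\aleph_0}=\aleph_2$. Apart from such textbook facts \cite{J}, the only result
to be quoted is the one by which Todor\v{c}evi\'c derives the Open Colouring
Axiom from PFA \cite[Chapters 4 and 8]{T}. A set of vertices of a graph is
\emph{independent} if no two of its members are adjacent.

\begin{theor}[Todor\v{c}evi\'c]\label{tod}
Let a graph be given on a separable metrisable space $X$, with adjacency open in
$X^2$. If $X$ is not a countable union of independent sets, then some proper
partial order adds an uncountable set of pairwise adjacent members of $X$.
\end{theor}

\section{The proof}

The ground model $V$ is assumed to satisfy PFA.

\begin{defin}
The \emph{blocks} are $\{0\}$ and the intervals $[2^n,2^{n+1})$. A subset of
$\omega$ is \emph{large} if its intersections with the blocks have unbounded
size. A \emph{block map} is a one-to-one partial function on $\omega$ which
keeps each point of its domain in its own block. A \emph{condition} is a block
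map $p$ such that $\omega\setminus\dom p$ is large. The conditions are ordered
in two ways:
\begin{itemize}
\item in Veli\v{c}kovi\'c's order $\PP$, $q$ extends $p$ if $p\subseteq^*q$;
\item in the auxiliary order $\Sv$, $q$ extends $p$ if $p\subseteq q$.
\end{itemize}
\end{defin}

Replacing $q$ by $p$ on finitely many blocks shows that
\begin{equation}\label{modify}
\text{if $p\subseteq^*q$, then there is a condition $q'\equiv^*q$ with
$p\subseteq q'$.}
\end{equation}
Hence every dense open subset of $\PP$ is dense in $\Sv$. Fix an $\Sv$-generic
filter $H$ over $V$. It follows that
\[
G=\{p: p\subseteq^*q\text{ for some }q\in H\}
\]
is $\PP$-generic over $V$, and $V\subseteq V[G]\subseteq V[H]$. The desired
model is $V[G]$. The larger model $V[H]$ is only a tool for studying it.

\begin{lemma}\label{fusion}
$\Sv$ is proper, and every function from $\omega$ to $\omega$ in $V[H]$ is
bounded by one in $V$.
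\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large $H_\theta$,
let $p_0\in\Sv\cap M$, and let $\{D_k:k\in\omega\}$ list the dense open subsets
of $\Sv$ in $M$. Given $p_k\in M$, choose a power of two $m_k$, larger than those
chosen before, such that some block below $m_k$ has at least $k$ points outside
$\dom p_k$. Let $T_k$ be the finite set of block maps with domain $m_k$. For
$t\in T_k$ and a condition $r$, put $r^t=t\cup r\rest(\omega\setminus m_k)$.

An extension of $r^t$ adds nothing below $m_k$. So, treating the members of
$T_k$ one after another, it is possible to find $p_{k+1}\supseteq p_k$ in $M$
such that
\[
p_{k+1}\rest m_k=p_k\rest m_k\qquad\text{and}\qquad
p_{k+1}^t\in D_k\ \text{ for all }t\in T_k.
\]
By the choice of the $m_k$, the union $q=\bigcup_kp_k$ is a condition. Given a
condition $r\supseteq q$, extend $r\rest m_k$ to some $t\in T_k$. Then $r^t$
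extends both $r$ and $p_{k+1}^t$. Thus a finite subset of $D_k\cap M$ is predense
below $q$, for each $k$. This makes $q$ generic over $M$. It also shows that,
for a name $\dot h\in M$ for a function from $\omega$ to $\omega$, the condition
$q$ leaves only finitely many possible values for each $\dot h(n)$.
\end{proof}

\begin{lemma}\label{bound}
In $V$, let $\{p_\xi:\xi\in\omega_1\}$ be conditions, any finitely many of which
have a common extension in $\Sv$. Then they all have a common extension in $\PP$.
\end{lemma}

\begin{proof}
The union $f=\bigcup_\xi p_\xi$ is a block map. Let $Z_{\xi,k}$ consist of the
sets of size at least $k$ which lie in a single block and miss $\dom p_\xi$. Any
finitely many of the $Z_{\xi,k}$ have infinite intersection, so MA$_{\aleph_1}$
gives an infinite $Z\subseteq[\omega]^{<\omega}$ almost contained in each of
them. The set $E=\bigcup Z$ is large and has finite intersection with each
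$\dom p_\xi$. Therefore $f\rest(\omega\setminus E)$ is as required.
\end{proof}

\begin{theor}[Veli\v{c}kovi\'c]\label{model}
$V[G]$ has the same reals as $V$, satisfies Martin's Axiom and
$2^{\aleph_0}=\aleph_2$, and contains a non-trivial automorphism of $\pomegaf$.
\end{theor}

\begin{proof}
By PFA, applied to $\Sv$, and Lemma~\ref{bound}, the intersection of $\aleph_1$
dense open subsets of $\PP$ is dense. So $\PP$ adds no $\omega_1$-sequences of
ordinals. It therefore preserves $2^{\aleph_0}=\aleph_2$. It also preserves
MA$_{\aleph_1}$, which need only be checked for partial orders of size at most
$\aleph_1$.

The families $\{\dom p:p\in G\}$ and $\{\ran p:p\in G\}$ are proper ideals
containing the finite sets. They are maximal. Indeed, given a condition $p$ and
a partition $\omega=A_0\cup A_1$, some $A_i\setminus\dom p$ is large, and then
$p$ extends, block by block, to a condition with domain $\dom p\cup A_{1-i}$.
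The argument for ranges is symmetric. Any two members of $G$ are almost
contained in a single one-to-one function, so
\[
[\dom p]\longmapsto[\ran p]\qquad(p\in G)
\]
is an order isomorphism between two maximal ideals of $\pomegaf$. Taking
complements extends it to an automorphism $\Phi_G$.

Let $p$ be a condition and let $g\in V$ be one-to-one with cofinite domain.
Infinitely many blocks have two points outside $\dom p$, and hence two outside
$\ran p$. So points $x_i\in\dom g\setminus\dom p$ and $y_i\notin\ran p$ can be
chosen recursively, each pair in a new block, so that $g(x_i)\ne y_j$ for all
$i$ and $j$. The condition $p\cup\{(x_i,y_i):i\in\omega\}$ forces that $\Phi_G$
sends $[\{x_i:i\in\omega\}]$ to $[\{y_i:i\in\omega\}]$, and so is not induced by
$g$. By genericity, $\Phi_G$ is not trivial.
\end{proof}

It remains to examine an arbitrary automorphism in $V[G]$. Triviality will be
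recognised by means of the next lemma, which is a theorem of ZFC.

\begin{defin}
For an automorphism $\Phi$, call $(A,B)$ a \emph{$\Phi$-pair} if
$\Phi([A])=[B]$. The pair is \emph{infinite} if $A$, or equivalently $B$, is
infinite. A \emph{subpair} of $(A,B)$ is a $\Phi$-pair $(a,b)$ with
$a\subseteq A$ and $b\subseteq B$.
\end{defin}

Every subset of $A$ is the first coordinate of a subpair of $(A,B)$, and every
subset of $B$ is the second coordinate of one.

\begin{lemma}\label{relation}
Let $(A,B)$ be an infinite $\Phi$-pair, and let $R\subseteq\omega\times\omega$
have all its vertical and horizontal sections finite. If $R$ meets $a\times b$
for every infinite subpair $(a,b)$ of $(A,B)$, then $\Phi$ is trivial on an
infinite subset of $A$.
\end{lemma}

\begin{proof}
The vertical section at any point meets the vertical sections at only finitely
many others. By passing to an infinite subpair, it may therefore be assumed that
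the vertical sections at the points of $A$ are pairwise disjoint. Passing to a
further infinite subpair does the same for the horizontal sections at the points
of $B$. Now $g=R\cap(A\times B)$ is a one-to-one partial function.

Let $(a,b)$ be any subpair. The set $a\setminus g^{-1}(b)$ is the first
coordinate of a subpair of $(a,b)$ whose product misses $R$, so it is finite.
Symmetrically, $b\setminus g(a)$ is finite. Hence $g(a)\equiv^*b$. The case
$(a,b)=(A,B)$ also gives $\dom g\equiv^*A$.
\end{proof}

From now on $\Phi$ is an automorphism in $V[G]$. It will never be extended to
the new sets of $V[H]$, so all $\Phi$-pairs belong to $V$.

\begin{defin}\label{graph}
Let $T\in V$ be a tree isomorphic to $2^{<\omega}$ whose nodes are natural
numbers. Let $X(\Phi,T)$ consist of the pairs $(u,v)\in V$ of partial functions
from $\omega$ to $2$ such that $\dom u$ is an infinite chain of $T$ and
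$(u^{-1}\{i\},v^{-1}\{i\})$ is a $\Phi$-pair for $i=0,1$. Declare $(u,v)$ and
$(u',v')$ \emph{adjacent} if
\begin{itemize}
\item[(i)] $\dom u\cup\dom u'$ is not a chain;
\item[(ii)] $u\cup u'$ is a function;
\item[(iii)] $v\cup v'$ is not a function.
\end{itemize}
\end{defin}

Treating ``undefined'' as a third value makes $X(\Phi,T)$ a subspace of
$3^\omega\times3^\omega$. Adjacency is then open. Clauses (i) and (iii) have
finite witnesses. Moreover, chains through two given incomparable nodes can meet
only in the finite set of their common predecessors, so, once (i) is witnessed,
(ii) depends on finitely many values.

\begin{lemma}\label{colour}
In $V[H]$, the set $X(\Phi,T)$ is a countable union of independent sets.
\end{lemma}

\begin{proof}
Let $\dot\Phi$ be a $\PP$-name for $\Phi$ which is forced to be an automorphism,
and let $\dot X$ be the $\PP$-name for $X(\dot\Phi,T)$. In extensions by $\Sv$
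these names are interpreted using the derived filter $G$. If the lemma fails,
then by Theorem~\ref{tod} there is a proper two-step iteration $\Sv*\dot\QQ$ in
which some condition forces that a sequence
$\langle\dot x_\xi:\xi\in\omega_1\rangle$ consists of pairwise adjacent members
of $\dot X$.

Work in $V$. Each $\dot x_\xi$ names an element of $V$. By PFA there is a filter
containing the given condition and, for each $\xi$, an extension
$(p_\xi,\dot r_\xi)$ of it which decides $\dot x_\xi$, say as $(u_\xi,v_\xi)$.
Clauses (ii) and (iii) are absolute, so they hold for any two of these pairs.
Also, $p_\xi$ forces in $\PP$ that $(u_\xi,v_\xi)\in\dot X$. Otherwise, by
\eqref{modify}, some $p'\supseteq p_\xi$ would force the opposite, and
$(p',\dot r_\xi)$ would force both statements.

Let $U=\bigcup_\xi u_\xi^{-1}\{1\}$. By (ii), $u_\xi\subseteq\chi_U$ for every
$\xi$. By Lemma~\ref{bound} some $q$ extends all the $p_\xi$ in $\PP$. Since
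$\PP$ adds no reals, it may be assumed that $q$ forces $\dot\Phi([U])=[Y]$ for
some $Y\in V$. As $q$ forces each $(u_\xi,v_\xi)$ into $\dot X$, and
automorphisms preserve inclusion and disjointness, $v_\xi\subseteq^*\chi_Y$ for
every $\xi$. Choose $k$ such that
$v_\xi\rest(\omega\setminus k)\subseteq\chi_Y$ for uncountably many $\xi$, and
among these choose $\xi\ne\eta$ with $v_\xi\rest k=v_\eta\rest k$. Then
$v_\xi\cup v_\eta$ is a function, contrary to (iii).
\end{proof}

Say that two sets, or two partial functions, \emph{agree up to $k$} if their
restrictions to $\{0,\dots,k\}$ are equal.

\begin{lemma}\label{modulus}
Every infinite $\Phi$-pair $(A_0,B_0)$ has an infinite subpair $(A,B)$ whose
subpairs can be divided, in $V[H]$, into countably many classes with the
following property. If $(a,b)$ and $(a',b')$ are in the same class, $k\in A$, and
$a$ and $a'$ agree up to $k$, then $b$ and $b'$ agree up to $k$.
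\end{lemma}

\begin{proof}
Choose $T$ as in Definition~\ref{graph} with $A_0$ as its set of nodes, and work
in $V[H]$. By Lemma~\ref{colour}, partition $X(\Phi,T)$ into independent sets
$X_n$ for $n\in\omega$. Let $D_n$ be a countable dense subset of $X_n$. An
infinite chain lies in exactly one branch of $T$, and, since $\omega_1$ is
preserved, uncountably many branches belong to $V$. So there is a branch
$L\in V$ such that $L\cap\dom u$ is finite for all $(u,v)\in\bigcup_nD_n$.

There are only finitely many possible restrictions to $\{0,\dots,k\}$. Hence
there is $h(k)>k$ such that
\begin{quote}
for $n\le k$, every member of $X_n$ agrees up to $k$, in both coordinates, with
some $(u,v)\in D_n$ satisfying $L\cap\dom u\subseteq h(k)$.
\end{quote}
Increasing $h$ does no harm, so by Lemma~\ref{fusion} assume that $h\in V$.
Choose in $V$ an infinite $A\subseteq L$ such that $h(k)\le k'$ whenever $k<k'$
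are in $A$. Let $B\subseteq B_0$ make $(A,B)$ a $\Phi$-pair. Each subpair $(a,b)$
of $(A,B)$ gives a vertex
\[
x(a,b)=(\chi_a\rest A,\ \chi_b\rest B)\in X(\Phi,T).
\]
Classify $(a,b)$ by the $n$ for which $x(a,b)\in X_n$, together with $b\cap n$.

Suppose that $(a,b)$, $(a',b')$ and $k$ are as in the statement, and let $n$ be
their common index. If $k<n$ the conclusion is immediate. Otherwise, take
$(u,v)\in D_n$ which agrees with $x(a,b)$ up to $k$ and satisfies
$L\cap\dom u\subseteq h(k)$. Compare it with $x(a',b')$. Clause (i) holds,
because $L$ is the only branch containing $A$ and $\dom u\not\subseteq L$.
Clause (ii) holds, because $A\cap\dom u\subseteq\{0,\dots,k\}$, where $a$ and $a'$
agree. Since $X_n$ is independent, (iii) fails. Thus $v$ is compatible with
$\chi_{b'}\rest B$. But $v$ agrees with $\chi_b\rest B$ up to $k$, so $b$ and
$b'$ agree up to $k$.
\end{proof}

\begin{theor}[Shelah and Stepr\={a}ns]\label{main}
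If ZFC\/ $+$ PFA is consistent, then so is the statement that $\pomegaf$ has a
non-trivial automorphism and all its automorphisms are somewhere trivial.
Moreover, Martin's Axiom and $2^{\aleph_0}=\aleph_2$ may be added to this
statement.
\end{theor}

\begin{proof}
By Theorem~\ref{model} it is enough to show that an arbitrary automorphism
$\Phi\in V[G]$ is somewhere trivial. Apply Lemma~\ref{modulus} to any infinite
$\Phi$-pair $(A_0,B_0)$, obtaining $(A_1,B_1)$. Apply it again, to $\Phi^{-1}$ and
$(B_1,A_1)$, obtaining $(B_2,A_2)$. Define
\[
R=\{(x,y)\in\omega\times\omega:\ x\le\min(A_1\setminus y)\ \text{ and }\
y\le\min(B_2\setminus x)\}.
\]
This relation belongs to $V$ and has finite sections. By Lemma~\ref{relation},
applied in $V[G]$, it suffices to show that $R$ meets $A\times B$ for each
infinite subpair $(A,B)$ of the $\Phi$-pair $(A_2,B_2)$. For a given $(A,B)$ this
is absolute, so it may be checked in $V[H]$.

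Since $\omega_1$ is preserved, $(A,B)$ has uncountably many subpairs. Two
distinct ones, $(a,b)$ and $(a',b')$, must therefore be classified alike in both
applications of Lemma~\ref{modulus}. If $b$ and $b'$ first differ at $y$, then
the first application, with $k=\min(A_1\setminus y)$, shows that $a$ and $a'$
differ at or below $\min(A_1\setminus y)$. If $a$ and $a'$ first differ at $x$,
then the second shows that $b$ and $b'$ differ at or below
$\min(B_2\setminus x)$. Consequently both first differences $x$ and $y$ exist,
and $(x,y)\in R\cap(A\times B)$.
\end{proof}

\section{Remarks and Open Questions}

The set $A_0$ in the last proof was an arbitrary infinite set, and $H$ can be
chosen to contain any given condition. So $\PP$ forces that every infinite set
has an infinite subset on which a given automorphism is trivial. In topological
terms, every autohomeomorphism is locally trivial on a dense open set.
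Stepr\={a}ns \cite{St} has proved the finer result that every automorphism in
this model is trivial on a dense $P$-ideal; that is not reproved here.

Under the Open Colouring Axiom the conclusion of Lemma~\ref{colour} holds without
any forcing, since the pigeonhole argument at the end of its proof excludes
uncountable sets of pairwise adjacent vertices. Read in a single model,
Lemmas~\ref{relation} and~\ref{modulus} and the last proof thus give an
elementary proof of the known fact that this axiom makes every automorphism
somewhere trivial. Lemma~\ref{colour} itself, however, applies PFA to
$\Sv*\dot\QQ$, and so the argument does not settle the following.

\begin{quest}
Does $\PP$ force that every automorphism of $\pomegaf$ is somewhere trivial if
the ground model is only assumed to satisfy the Open Colouring Axiom and Martin's
Axiom?
\end{quest}

\end{document}
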